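\documentclass[11pt]{report}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[chapter]
\newtheorem{proposition}{Proposition}[chapter]

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathscr F}
\newcommand{\cL}{\mathscr L}
\newcommand{\cB}{\mathscr B}
\newcommand{\Ubar}{\overline{\mathscr U}}
\newcommand{\Lop}{\underline{\Delta}}
\newcommand{\mbi}{\mathbf i}
\newcommand{\rme}{\mathrm e}
\newcommand{\md}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mass}{\mathfrak m}
\newcommand{\ba}{\mathbf a}
\newcommand{\bh}{\mathbf h}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
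\newcommand{\by}{\mathbf y}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bU}{\mathbf U}
\newcommand{\ubar}{\overline{\mathbf u}}
\newcommand{\bdelta}{\boldsymbol\delta}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the orbital stability\\ of stationary Lax--Wendroff shock profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Coulombel and Faye on the nonlinear orbital stability, in polynomially weighted spaces, of spectrally stable stationary shock profiles of the Lax--Wendroff scheme. The Green's function of the scheme linearized at the shock is never used. We solve the scheme separately on each side of the shock, near a constant state. What remains of the perturbation is exponentially localized and has zero mass, and on such differences the scheme is a strict contraction. The argument covers a larger range of weights than the original one. It also shows that one decay exponent in the original statement must be corrected when the weight is weak, and it gives the optimal exponent in that case.
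\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter*{Notation}

We write $\N=\{0,1,\dots\}$, $\N^*=\N\setminus\{0\}$, $\jap n:=1+n$ and $\Ubar:=\{z\in\C\,|\,|z|\ge1\}$. Bold letters stand for sequences indexed by $\Z$, and $\bdelta_{j_0}$ is the Dirac mass at $j_0$. The \emph{mass}, the \emph{discrete derivative} and the \emph{tail sums} of a summable sequence are
\[
\mass(\bv):=\sum_{j\in\Z}v_j,\qquad (D\bv)_j:=v_j-v_{j-1},\qquad (T\bv)_j:=\sum_{k\ge j}v_k .
\]
For $\gamma\ge0$ and $\eta>0$, the spaces $\ell^q_\gamma$ and $X_\eta$ are defined by the norms
\[
\|\bv\|_{\ell^q_\gamma}:=\big\|\big((1+|j|^\gamma)v_j\big)_{j\in\Z}\big\|_{\ell^q},\qquad
\|\bv\|_{X_\eta}:=\big\|\big(\rme^{\eta|j|}v_j\big)_{j\in\Z}\big\|_{\ell^2}.
\]
The space $X_\eta$ embeds continuously in every $\ell^q_\gamma$. Its closed hyperplane of zero mass sequences is denoted by $X^0_\eta$. The letters $C$ and $c$ denote positive constants that can change from one occurrence to the next. They never depend on the space and time indices or on the initial perturbation.

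%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{Introduction}

When the Lax--Wendroff scheme is applied to a scalar conservation law, a stationary shock gives rise to a curve of stationary numerical solutions, called discrete shock profiles. We are concerned with the stability of this curve. The scheme is not monotone, so the theory of Jennings \cite{Jennings} does not apply. It is in fact weakly unstable in $\ell^1$ already for the transport equation, where the norm of $n$ steps grows like $n^{1/8}$, see \cite{Thomee,Hedstrom}.

Smyrlis \cite{Smyrlis} constructed the profiles and proved a stability result for exponentially localized perturbations. Exponential weights create a spectral gap, as in the work of Sattinger \cite{Sattinger} on parabolic equations. There is no such gap with polynomial weights. This case was treated by Coulombel and Faye \cite{CF}, whose main theorem says that spectral stability implies nonlinear orbital stability, with algebraic rates. Their proof, which is the only one we know of, uses the pointwise method of Zumbrun and Howard \cite{ZH}, adapted to difference schemes by Godillon \cite{Godillon} and Coeuret \cite{Coeuret1,Coeuret2}. It computes the resolvent kernel of the scheme linearized at the shock, isolates a pole embedded in the continuous spectrum, and estimates the inverse Laplace transform by saddle point arguments in many space-time regimes.

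We show here that this analysis can be avoided. We write the numerical solution as
\[
\bu^n=\bv^{\theta_n}+\bw^n+\by^n .
\]
The \emph{far field} $\bw^n$ is obtained by solving the nonlinear scheme on each side of the shock as though the shock were absent. Only constant coefficient estimates are needed for this. We use the single weight $(1+n+|j|)^\gamma$, which stays comparable to its initial value along incoming characteristics. The profile $\bv^{\theta_n}$ carries the mass that the far field has lost. Since the far field accounts for the whole initial perturbation, the \emph{near field} $\by^n$ starts from zero, has zero mass, and is driven only by exponentially localized terms. The spectral gap therefore applies to it, although the data decay only polynomially.

The splitting into two far fields and a near field is due, for scalar viscous shocks, to Beck and Wayne \cite{BW}, whose work is the closest to ours in method. Letting the profile depend on time is also a standard device for viscous shocks, see \cite{Zumbrun}. The Lopatinskii determinant is that of \cite{CF}. The constant coefficient estimates are known in substance. The $\ell^1$ bound follows the Carlson--Beurling argument of \cite{BTW}. The $\ell^\infty$ bound uses van der Corput's lemma as in \cite{RSC,Coulombel}. The boundedness of the tail sums is due to Estep, Loss and Rauch \cite{ELR}, see also \cite{Coulombel}. We prove all of these again, so that van der Corput's lemma is the only result we quote beyond basic functional and Fourier analysis. We do not recover the pointwise description of the Green's function in \cite{CF}, which is of independent interest.

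The theorem we prove differs from the one printed in \cite{CF} in two ways. Our hypotheses on the weights are weaker. On the other hand, the $\ell^\infty_\beta$ rate printed in \cite{CF} is false when $\beta<1/3$, as a Dirac mass placed far from the shock shows. We prove the printed estimates in all other cases. In that case we prove the optimal rate, and we show that the printed rate holds for the distance to the curve of profiles.

Chapter \ref{ch2} contains the statements. The contraction property is proved in Chapter \ref{ch3} and the far field is constructed in Chapter \ref{ch4}. The two are combined in Chapter \ref{ch5}. The constant coefficient estimates are proved in Appendix \ref{appA}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{The numerical scheme. Main results}
\label{ch2}

\section{The scheme and its linearization}

Let $f\in\mathscr C^\infty(\R;\R)$ and $\lambda>0$. The Lax--Wendroff scheme for $\partial_tu+\partial_xf(u)=0$ is the iteration $\bu^{n+1}=\Phi(\bu^n)$, where
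\begin{align*}
\Phi(\bu)_j&:=u_j-\lambda\big(\cF(u_j,u_{j+1})-\cF(u_{j-1},u_j)\big),\\
\cF(u,v)&:=\frac{f(u)+f(v)}2-\frac\lambda2\,f'\Big(\frac{u+v}2\Big)\big(f(v)-f(u)\big).
\end{align*}
It is defined for all times and all real initial data. We fix two states $u_\ell,u_r$ and set
\[
\alpha_\ell:=\lambda f'(u_\ell),\qquad \alpha_r:=\lambda f'(u_r),\qquad \alpha_m:=\lambda f'\Big(\frac{u_\ell+u_r}2\Big).
\]
The Rankine--Hugoniot, entropy and CFL conditions are assumed throughout:
\begin{equation}\label{hyp}
f(u_\ell)=f(u_r),\qquad -1<\alpha_r<0<\alpha_\ell<1 .
\end{equation}
Let $\overline u_j:=u_\ell$ for $j\le0$ and $\overline u_j:=u_r$ for $j\ge1$. The flux $\cF(\overline u_j,\overline u_{j+1})$ does not depend on $j$. Hence $\Phi(\ubar)=\ubar$, and mass is conserved:
\begin{equation}\label{conservation}
\forall\,\bv\in\ell^1(\Z;\R),\qquad \mass\big(\Phi(\ubar+\bv)-\ubar\big)=\mass(\bv).
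\end{equation}

The linearization of $\Phi$ at $\ubar$ is $\cL=\Id-D\cB$, where the linearized flux $\cB$ is given by
\begin{equation}\label{defB}
2\,(\cB\bv)_j=\begin{cases}
\alpha_\ell(1+\alpha_\ell)\,v_j+\alpha_\ell(1-\alpha_\ell)\,v_{j+1},& j\le-1,\\
\alpha_\ell(1+\alpha_m)\,v_0+\alpha_r(1-\alpha_m)\,v_1,& j=0,\\
\alpha_r(1+\alpha_r)\,v_j+\alpha_r(1-\alpha_r)\,v_{j+1},& j\ge1 .
\end{cases}
\end{equation}
Using the first, resp. third, line for all $j\in\Z$ gives the linearization $\cL_\ell$, resp. $\cL_r$, at the constant state $u_\ell$, resp. $u_r$. With the convention $\widehat\bv(\xi)=\sum_jv_j\rme^{-\mbi j\xi}$ and $\alpha\in\{\alpha_\ell,\alpha_r\}$, these convolution operators have the symbol
\begin{equation}\label{symbol}
P_\alpha(\xi)=1-\alpha^2+\alpha^2\cos\xi-\mbi\alpha\sin\xi,\qquad
|P_\alpha(\xi)|^2=1-4\alpha^2(1-\alpha^2)\sin^4\frac\xi2\quad(\xi\in\R).
\end{equation}
They multiply the sequence $(\kappa^j)_{j\in\Z}$ by
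\begin{equation}\label{dispersion}
z=1-\alpha^2+\frac{\alpha(1+\alpha)}{2\kappa}-\frac{\alpha(1-\alpha)}2\,\kappa .
\end{equation}
For $z$ in the connected set $\Ubar\setminus\{1\}$, neither root $\kappa$ of \eqref{dispersion} has modulus $1$, by \eqref{symbol}. As $z\to\infty$, one root tends to $0$ and the other to $\infty$. There is thus one root on each side of the unit circle. We call $\kappa_\ell(z)$ the outer root for $\alpha=\alpha_\ell$, and $\kappa_r(z)$ the inner root for $\alpha=\alpha_r$. At $z=1$ the roots are $1$ and $-(1+\alpha)/(1-\alpha)$. They are simple, so $\kappa_\ell$ and $\kappa_r$ extend holomorphically near $1$, with $\kappa_{\ell,r}(1)=-(1+\alpha_{\ell,r})/(1-\alpha_{\ell,r})$. The Lopatinskii determinant is
\begin{equation}\label{defDelta}
\Lop:=1-\alpha_m^2+(A_\ell-\alpha_m)(A_r-\alpha_m),\qquad
A_\ell:=\alpha_\ell+(1-\alpha_\ell)\kappa_\ell,\quad A_r:=\alpha_r-\frac{1+\alpha_r}{\kappa_r}.
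\end{equation}
Spectral stability is understood exactly as in \cite[Assumption 1]{CF}.

\begin{assumption}\label{spectral}
One has $\Lop(z)\ne0$ for all $z\in\Ubar\setminus\{1\}$, and $\Lop'(1)\ne0$.
\end{assumption}

\section{Main results}

The profiles go back to Smyrlis \cite{Smyrlis}. They are a by-product of our argument, in the following form.

\begin{proposition}\label{prop-profiles}
Under \eqref{hyp} and Assumption \ref{spectral}, there exist $\eta,\underline\theta,C>0$ and fixed points $\bv^\theta\in\ubar+X_\eta$ of $\Phi$, $|\theta|<\underline\theta$, such that
\begin{equation}\label{profiles}
\bv^0=\ubar,\qquad \mass(\bv^\theta-\ubar)=\theta,\qquad \|\bv^\theta-\bv^{\theta'}\|_{X_\eta}\le C\,|\theta-\theta'| .
\end{equation}
Any family of fixed points $\widetilde\bv^\theta$ with $\mass(\widetilde\bv^\theta-\ubar)=\theta$ and $|\widetilde v_j^{\,\theta}-\overline u_j|\le C|\theta|\rme^{-c|j|}$ coincides with $\bv^\theta$ for small $\theta$.
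\end{proposition}

The last assertion shows that these are the profiles used in \cite{CF}. Our main result is the following.

\begin{theorem}[Nonlinear orbital stability]\label{thm-main}
Assume \eqref{hyp} and Assumption \ref{spectral}. Let $\beta,\sigma\ge0$ satisfy $\beta+\sigma\ge\frac38$, and set $\gamma:=\beta+\sigma+\frac18$. There exist $C_0,\varepsilon_0>0$ with the following property. If $\bh$ is real and $\|\bh\|_{\ell^1_\gamma}<\varepsilon_0$, then $\theta:=\mass(\bh)$ belongs to $(-\underline\theta,\underline\theta)$, and the solution of the scheme with $\bu^0=\ubar+\bh$ satisfies, for all $n\in\N$,
\begin{equation}\label{main1}
\|\bu^n-\bv^\theta\|_{\ell^1_\beta}\le\frac{C_0\,\|\bh\|_{\ell^1_\gamma}}{(1+n)^\sigma},\qquad
\|\bu^n-\bv^\theta\|_{\ell^\infty_\beta}\le\frac{C_0\,\|\bh\|_{\ell^1_\gamma}}{(1+n)^{\min(\sigma+11/24,\,\gamma)}} .
\end{equation}
Moreover, there are numbers $\theta_n\in(-\underline\theta,\underline\theta)$ such that
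\begin{equation}\label{main2}
|\theta_n-\theta|\le\frac{C_0\,\|\bh\|_{\ell^1_\gamma}}{(1+n)^\gamma},\qquad
\|\bu^n-\bv^{\theta_n}\|_{\ell^\infty_\beta}\le\frac{C_0\,\|\bh\|_{\ell^1_\gamma}}{(1+n)^{\sigma+11/24}} .
\end{equation}
\end{theorem}

Theorem 2.5 of \cite{CF} assumes $\beta+\sigma\ge\frac5{12}$ and $\sigma<\beta+\frac18$. It asserts \eqref{main1} with the exponent $\sigma+\frac{11}{24}$ in the second estimate. This is our exponent precisely when $\beta\ge\frac13$. For $\beta<\frac13$ our exponent is $\gamma$, and it cannot be improved.

\begin{proposition}\label{prop-sharp}
Assume \eqref{hyp} and Assumption \ref{spectral}, and let $\gamma>0$. There exists $c>0$ such that, for all $\varepsilon\in(0,\underline\theta)$ and $n\in\N$, some $\bh$ with $\|\bh\|_{\ell^1_\gamma}=\varepsilon$ and mass $\theta$ gives
\[
\|\bu^n-\bv^\theta\|_{\ell^\infty}\ge c\,\varepsilon\,(1+n)^{-\gamma}.
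\]
\end{proposition}

For instance, $\beta=\sigma=\frac14$ is allowed in \cite{CF}, and then $\gamma=\frac{15}{24}<\frac{17}{24}=\sigma+\frac{11}{24}$. The discrepancy comes from the last step of \cite{CF}. The linear estimate in \cite[Theorem 4.3]{CF} has the exponent $\gamma-\beta+\min(\frac13,\beta)$, which is the one in \eqref{main1}, but it is applied in \cite[Section 5.2]{CF} with the minimum replaced by $\frac13$.

Finally, we give a simple criterion for Assumption \ref{spectral}. It is not needed for Theorem \ref{thm-main}. The case of a convex or concave flux is due to \cite{CF}.

\begin{proposition}\label{prop-convex}
Under \eqref{hyp}, Assumption \ref{spectral} holds whenever $|\alpha_m|\le1$. In particular, it holds if $f$ is convex or concave.
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{Spectral stability and contraction}
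\label{ch3}

\section{The spectral gap}

Waves travel towards the shock, so they decay in an exponentially weighted norm.

\begin{lemma}\label{lem-weight}
For every sufficiently small $\eta>0$, there exists $\rho\in(0,1)$ such that
\[
\|\rme^{\eta j}\cL_r\bv\|_{\ell^2}\le\rho\,\|\rme^{\eta j}\bv\|_{\ell^2},\qquad
\|\rme^{-\eta j}\cL_\ell\bv\|_{\ell^2}\le\rho\,\|\rme^{-\eta j}\bv\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
The reflection $j\mapsto-j$ changes $\alpha$ into $-\alpha$, so it is enough to treat $\cL_r$. By Parseval's identity, we must show that $\max_{|\xi|\le\pi}|P_{\alpha_r}(\xi+\mbi\eta)|<1$. The derivative $\partial_\eta|P_{\alpha_r}(\xi+\mbi\eta)|^2$ equals $2\alpha_r<0$ at the origin, so it is negative on some square $|\xi|,|\eta|\le\xi_0$. For $|\xi|\le\xi_0$ and $0<\eta\le\xi_0$ we get $|P_{\alpha_r}(\xi+\mbi\eta)|<|P_{\alpha_r}(\xi)|\le1$. For $\xi_0\le|\xi|\le\pi$ and small $\eta$, the bound follows from \eqref{symbol} by continuity.
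\end{proof}

We fix any such $\eta$ and write $X,X^0$ for $X_\eta,X^0_\eta$. Expressing $\kappa$ in terms of $A_\ell$ or $A_r$ in \eqref{dispersion} gives the same relation on both sides of the shock:
\begin{equation}\label{zA}
z=1+\frac{\alpha\,(1-A^2)}{2\,(A-\alpha)}\qquad\text{for }(\alpha,A)=(\alpha_\ell,A_\ell(z))\text{ and }(\alpha,A)=(\alpha_r,A_r(z)).
\end{equation}
We have $A_\ell(1)=-1$ and $A_r(1)=1$. Differentiating \eqref{zA} yields $A_\ell'(1)=-(1+\alpha_\ell)/\alpha_\ell$ and $A_r'(1)=-(1-\alpha_r)/\alpha_r$, whence
\begin{equation}\label{Deltaprime}
\Lop'(1)=-\frac{(1+\alpha_\ell)(1-\alpha_m)}{\alpha_\ell}+\frac{(1-\alpha_r)(1+\alpha_m)}{\alpha_r}.
\end{equation}

\begin{lemma}\label{lem-gap}
Under Assumption \ref{spectral}, the spectral radius of $\cL$ on $X^0$ is less than $1$.
\end{lemma}

\begin{proof}
Sequences are complex valued in this proof. The operator $\cL$ preserves mass, so it acts on $X^0$. Since the spectrum is compact, it suffices to show that $z-\cL$ is bijective on $X^0$ for each $z\in\Ubar$.

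Let $\Pi_-$ and $\Pi_+$ be the multiplications by the indicator functions of $\{j\le0\}$ and $\{j\ge1\}$. By Lemma \ref{lem-weight}, the operator $\Pi_-\cL_\ell\Pi_-+\Pi_+\cL_r\Pi_+$ has norm at most $\rho<1$ on $X$. It differs from $\cL$ only in the rows $j=0,1$, hence by an operator of finite rank. Therefore $z-\cL$ is Fredholm of index zero on $X$.

\emph{The case $z\ne1$.} Let $\bv\in X$ satisfy $\cL\bv=z\bv$. The rows $j\le-1$ and $j\ge2$ give $v_j=v_0\kappa_\ell(z)^j$ for $j\le0$ and $v_j=v_1\kappa_r(z)^{j-1}$ for $j\ge1$. Extended to $\Z$, these two geometric sequences solve the eigenvalue equations for $\cL_\ell$ and $\cL_r$. Their fluxes between the cells $0$ and $1$ are $\frac12\alpha_\ell(1+A_\ell)v_0$ and $\frac12\alpha_r(1-A_r)v_1$. The rows $j=0$ and $j=1$ thus say that both fluxes equal $(\cB\bv)_0$, that is,
\[
\begin{pmatrix}A_\ell-\alpha_m&-(1-\alpha_m)\\ 1+\alpha_m&A_r-\alpha_m\end{pmatrix}
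\begin{pmatrix}\alpha_\ell v_0\\ \alpha_rv_1\end{pmatrix}=0 .
\]
The determinant is $\Lop(z)\neq0$, so $\bv=0$. Hence $z-\cL$ is bijective on $X$. It is also bijective on $X^0$, because $\mass((z-\cL)\bv)=(z-1)\,\mass(\bv)$.

\emph{The case $z=1$.} If $\bv\in X$ and $\cL\bv=\bv$, then $\cB\bv$ is constant, hence zero. By \eqref{defB}, $\bv$ is then a multiple of the sequence $\bH$ defined by
\[
H_j:=-\frac{1-\alpha_m}{\alpha_\ell}\,\kappa_\ell(1)^j\quad(j\le0),\qquad
H_j:=\frac{1+\alpha_m}{\alpha_r}\,\kappa_r(1)^{j-1}\quad(j\ge1).
\]
The range of $1-\cL$ is contained in the hyperplane $X^0$. As the index is zero, the kernel is exactly $\C\bH$ and the range is exactly $X^0$. Summing the two geometric series and using \eqref{Deltaprime}, we find $\mass(\bH)=\Lop'(1)/2\ne0$. Thus $X=\C\bH\oplus X^0$, and $1-\cL$ is bijective on $X^0$.
\end{proof}

\section{The contraction property. Proof of Proposition \ref{prop-profiles}}

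In the next lemma only the \emph{difference} of the two sequences has to be localized. This is what allows us to use it for data with polynomial decay.

\begin{lemma}\label{lem-contraction}
Under Assumption \ref{spectral}, there exist $R>0$, $\mu\in(0,1)$ and a norm $\|\cdot\|_*$ on $X^0$, with $\|\cdot\|_X\le\|\cdot\|_*\le C\|\cdot\|_X$, such that the following holds. If the real sequences $\bu,\bu'$ satisfy
\[
\|\bu-\ubar\|_{\ell^\infty}\le R,\qquad\|\bu'-\ubar\|_{\ell^\infty}\le R,\qquad \bu-\bu'\in X^0,
\]
then $\Phi(\bu)-\Phi(\bu')\in X^0$ and $\|\Phi(\bu)-\Phi(\bu')\|_*\le\mu\,\|\bu-\bu'\|_*$.
\end{lemma}

\begin{proof}
Choose $\mu_0<1$ larger than the spectral radius in Lemma \ref{lem-gap}, and set $\|\bv\|_*:=\sup_{n\in\N}\mu_0^{-n}\|\cL^n\bv\|_X$. This norm satisfies the stated bounds, and $\|\cL\bv\|_*\le\mu_0\|\bv\|_*$. Let $R\le1$ and $\bv:=\bu-\bu'$. The mean value theorem applied to $\cF$ gives
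\[
\Phi(\bu)-\Phi(\bu')=\cL\bv-D\mathbf e,\qquad |e_j|\le CR\,\big(|v_j|+|v_{j+1}|\big).
\]
Hence $D\mathbf e\in X^0$ and $\|D\mathbf e\|_*\le CR\|\bv\|_*$. We choose $R$ such that $\mu:=\mu_0+CR<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-profiles}]
For $|\theta|\le R/2$ and real $\by\in X^0$ with $\|\by\|_*\le R/2$, set
\[
\Psi_\theta(\by):=\Phi(\ubar+\theta\bdelta_0+\by)-\ubar-\theta\bdelta_0 .
\]
We have $\Psi_0(0)=0$. The difference $\Psi_\theta(\by)-\Psi_{\theta'}(\by)$ is supported in $\{-1,0,1\}$, has zero mass by \eqref{conservation}, and has norm at most $C|\theta-\theta'|$. By Lemma \ref{lem-contraction}, $\Psi_\theta$ is therefore a $\mu$-contraction of the ball $\|\by\|_*\le R/2$ into itself for small $\theta$. Its fixed point $\by_\theta$ satisfies $\by_0=0$ and $(1-\mu)\|\by_\theta-\by_{\theta'}\|_*\le C|\theta-\theta'|$. Then $\bv^\theta:=\ubar+\theta\bdelta_0+\by_\theta$ is a fixed point of $\Phi$, and \eqref{profiles} holds.

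Given another family as in the statement, we have $\widetilde\bv^\theta-\bv^\theta\in X^0_{\eta'}$ for small $\eta'>0$. Lemma \ref{lem-contraction}, used with the exponent $\eta'$, forces this difference to vanish for small $\theta$.
\end{proof}

\section{A stability criterion. Proof of Proposition \ref{prop-convex}}

For $A=\rme^{\mbi t}$, the right-hand side of \eqref{zA} equals
\[
\frac{1-\alpha\cos t}{1-\alpha\cos t+\mbi\alpha\sin t},
\]
which either is $1$ or has modulus less than $1$. So $|A_\ell|$ and $|A_r|$ never equal $1$ on the connected set $\Ubar\setminus\{1\}$. They tend to infinity with $z$, hence both exceed $1$ on this set. Now \eqref{defDelta} can be written as
\[
\frac{2\,\Lop}{(A_\ell-1)(A_r+1)}=(1-\alpha_m)\,\frac{A_\ell+1}{A_\ell-1}+(1+\alpha_m)\,\frac{A_r-1}{A_r+1},
\]
and both fractions on the right have positive real part. If $|\alpha_m|\le1$, it follows that $\Lop$ has no zero in $\Ubar\setminus\{1\}$, and \eqref{Deltaprime} gives $\Lop'(1)<0$. If $f$ is convex or concave, then $f'$ is monotone and $\alpha_m\in[\alpha_r,\alpha_\ell]\subset(-1,1)$. \qed

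%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{The far field}
\label{ch4}

We fix $\gamma\ge\frac12$ and introduce the weight
\[
\omega_n(j):=(1+n+|j|)^\gamma .
\]
The purpose of this chapter is to solve the scheme everywhere except in the two cells adjacent to the shock. Assumption \ref{spectral} plays no role here.

\begin{proposition}\label{prop-far}
Let $\bh$ be real, with $\varepsilon:=\|\bh\|_{\ell^1_\gamma}$ small enough. There exist real sequences $\bw^n$ such that $\bw^0=\bh$ and, for all $n\in\N$,
\begin{equation}\label{far-eq}
\overline u_j+w_j^{n+1}=\Phi(\ubar+\bw^n)_j\qquad\text{for } j\notin\{0,1\},
\end{equation}
\begin{equation}\label{far-est}
\|\omega_n\bw^n\|_{\ell^1}\le C\varepsilon\jap n^{1/8},\qquad
\|\omega_n\bw^n\|_{\ell^\infty}\le C\varepsilon\jap n^{-1/3},\qquad
|\mass(\bw^n)|\le C\varepsilon\jap n^{-\gamma}.
\end{equation}
\end{proposition}

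\section{Linear estimates}

We estimate four quantities at once. Throughout this chapter, $s\in\{0,1\}$ and $(S,q,\nu)$ is any of the triples
\begin{equation}\label{triples}
\big(\Id,1,-\tfrac18\big),\qquad\big(\Id,2,\tfrac18\big),\qquad\big(\Id,\infty,\tfrac13\big),\qquad\big(T,\infty,0\big).
\end{equation}
The following lemma on the free Green's function $\bG^n:=\cL_r^n\bdelta_0$ is proved in Appendix \ref{appA}.

\begin{lemma}\label{lem-free}
For all $n\in\N$, one has $\|SD^s\bG^n\|_{\ell^q}\le C\jap n^{-\nu-s/4}$.
\end{lemma}

On the right half-line, the weight can be inserted at no cost.

\begin{lemma}\label{lem-transport}
For all $m,k\in\N$ and all $\bv\in\ell^1_\gamma$ supported in $\N^*$, one has
\[
\|\omega_{m+k}\,SD^s\cL_r^k\bv\|_{\ell^q(\N^*)}\le C\jap k^{-\nu-s/4}\,\|\omega_m\bv\|_{\ell^1}.
\]
\end{lemma}

\begin{proof}
By the triangle inequality, we may take $\bv=\bdelta_{j_0}$ with $j_0\ge1$. Then $(SD^s\cL_r^k\bv)_j=K_d$, where $\bK:=SD^s\bG^k$ and $d:=j-j_0$. Lemma \ref{lem-weight} gives $|G^k_d|\le\rho^k\rme^{-\eta d}$ for all $d\in\Z$. The operators $D$ and $T$ preserve such a bound up to a constant, so $|K_d|\le C\rho^k\rme^{-\eta d}$. Fix $c_0>0$ with $\rho\,\rme^{c_0\eta}<1$, and split the indices $j\ge1$ into two sets.

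If $d\le-c_0k$, then $j\le j_0$ and $k\le j_0/c_0$, so that $\omega_{m+k}(j)\le C\omega_m(j_0)$. These indices contribute at most $C\omega_m(j_0)\|\bK\|_{\ell^q}$, and Lemma \ref{lem-free} applies.

If $d>-c_0k$, we use $\omega_{m+k}(j)\le\omega_m(j_0)(1+k+|d|)^\gamma$. These indices contribute at most
\[
C\omega_m(j_0)\sum_{d>-c_0k}(1+k+|d|)^\gamma\rho^k\rme^{-\eta d}\le C\omega_m(j_0)\,\jap k^\gamma\big(\rho\,\rme^{c_0\eta}\big)^k,
\]
which decays exponentially in $k$.
\end{proof}

\section{Proof of Proposition \ref{prop-far}}

The reflection $j\mapsto1-j$ turns the scheme for $f$ into the scheme for $-f$, exchanges the two half-lines, and changes the weights by bounded factors. It is therefore enough to construct $w^n_j$ for $j\ge1$, and to prove \eqref{far-est} with norms and sums restricted to $\N^*$.

Let $\mathscr N(x,y)$ be $\lambda\cF(u_r+x,u_r+y)$ minus its Taylor polynomial of degree one at $(0,0)$. Then $|\mathscr N(x,y)|\le C(x^2+y^2)$ for $|x|,|y|\le1$. Define sequences $\ba^n\in\ell^1_\gamma$ on the whole of $\Z$ by
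\[
\ba^0:=\Pi_+\bh,\qquad \ba^{n+1}:=\cL_r\ba^n-D\bQ^n,\qquad
Q^n_j:=\begin{cases}\mathscr N(a^n_j,a^n_{j+1}),&j\ge1,\\0,&j\le0,\end{cases}
\]
where $\Pi_+$ is again the multiplication by the indicator function of $\N^*$. Set $w^n_j:=a^n_j$ for $j\ge1$. Then \eqref{far-eq} holds for $j\ge2$.

Duhamel's formula reads $\ba^n=\cL_r^n\ba^0-\sum_{m=0}^{n-1}D\cL_r^{n-1-m}\bQ^m$. Using Lemma \ref{lem-transport} and $\omega_{m+1}\le2^\gamma\omega_m$, we obtain
\begin{equation}\label{duhamel}
\|\omega_nS\ba^n\|_{\ell^q(\N^*)}\le C\varepsilon\jap n^{-\nu}+C\sum_{m=0}^{n-1}(n-m)^{-\nu-1/4}\,\|\omega_m\bQ^m\|_{\ell^1}.
\end{equation}
Suppose that, for some $M\le1$,
\begin{equation}\label{induction}
\forall\,m<n,\qquad\|\omega_m\ba^m\|_{\ell^2(\N^*)}\le M\jap m^{-1/8}.
\end{equation}
Then $|a^m_j|\le1$ for $j\ge1$. The weight $\omega_m$ is increasing on $\N^*$ and satisfies $\omega_m\le\jap m^{-\gamma}\omega_m^2$. Since $\gamma\ge\frac12$, we get
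\[
\|\omega_m\bQ^m\|_{\ell^1}\le C\jap m^{-\gamma}\,\|\omega_m\ba^m\|_{\ell^2(\N^*)}^2\le CM^2\jap m^{-3/4}.
\]
For each triple in \eqref{triples} we have $0<\nu+\frac14<1$. Splitting the sum at $n/2$ thus gives
\[
\sum_{m=0}^{n-1}(n-m)^{-\nu-1/4}\jap m^{-3/4}\le C\jap n^{-\nu}.
\]
Hence \eqref{duhamel} yields, with a constant $C_1$ independent of $n$, $M$ and $\varepsilon$,
\begin{equation}\label{closed}
\|\omega_nS\ba^n\|_{\ell^q(\N^*)}\le C_1(\varepsilon+M^2)\jap n^{-\nu}.
\end{equation}
Take $M:=2C_1\varepsilon$, with $\varepsilon$ so small that $M\le1$ and $M^2\le\varepsilon$. For the second triple, \eqref{closed} is then the inequality in \eqref{induction} at $m=n$. As \eqref{induction} is empty for $n=0$, we conclude by induction that \eqref{closed} holds for all $n$. The other three triples give the three bounds in \eqref{far-est}, the last one because $\sum_{j\ge1}a^n_j=(T\ba^n)_1$ and $\omega_n(1)\ge\jap n^\gamma$. \qed

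%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{Nonlinear orbital stability}
\label{ch5}

Let $\beta,\sigma,\gamma$ be as in Theorem \ref{thm-main}, so that $\gamma\ge\frac12$. Let $\varepsilon:=\|\bh\|_{\ell^1_\gamma}$ be small, and let $\bw^n$ be given by Proposition \ref{prop-far}.

\section{An approximate solution}

We assign to the profile all the mass that is not in the far field:
\[
\theta_n:=\theta-\mass(\bw^n),\qquad \bU^n:=\bv^{\theta_n}+\bw^n .
\]
We have $|\theta|\le\varepsilon$, and \eqref{far-est} gives
\begin{equation}\label{small}
|\theta_n-\theta|\le C\varepsilon\jap n^{-\gamma},\qquad\|\bw^n\|_{\ell^\infty}\le C\varepsilon\jap n^{-\gamma-1/3}.
\end{equation}
For small $\varepsilon$, the numbers $\theta$ and $\theta_n$ thus lie in $(-\underline\theta,\underline\theta)$, and $\|\bU^n-\ubar\|_{\ell^\infty}\le R/2$ with $R$ as in Lemma \ref{lem-contraction}. Note that $\theta_0=0$, so $\bU^0=\bu^0$.

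\begin{lemma}\label{lem-residual}
The residual $\bE^n:=\bU^{n+1}-\Phi(\bU^n)$ belongs to $X^0$, and $\|\bE^n\|_*\le C_2\,\varepsilon\jap n^{-\gamma-1/3}$ for some constant $C_2$.
\end{lemma}

\begin{proof}
Since $\ubar$ and $\bv^{\theta_n}$ are fixed points of $\Phi$, we have
\begin{equation}\label{residual}
\bE^n=(\bv^{\theta_{n+1}}-\bv^{\theta_n})+\mathbf I^n-\mathbf J^n,
\end{equation}
where
\begin{align*}
\mathbf I^n&:=\bw^{n+1}-\big(\Phi(\ubar+\bw^n)-\Phi(\ubar)\big),\\
\mathbf J^n&:=\Phi(\bv^{\theta_n}+\bw^n)-\Phi(\bv^{\theta_n})-\Phi(\ubar+\bw^n)+\Phi(\ubar).
\end{align*}
By \eqref{far-eq}, $\mathbf I^n$ is supported in $\{0,1\}$, where it is bounded by $\|\bw^{n+1}\|_{\ell^\infty}+C\|\bw^n\|_{\ell^\infty}$. Each $J^n_j$ is a mixed second difference of one smooth function of three variables, evaluated on a bounded set. Hence
\[
|J^n_j|\le C\,\|\bw^n\|_{\ell^\infty}\max_{|k-j|\le1}|v_k^{\theta_n}-\overline u_k| .
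\]
By \eqref{profiles} and \eqref{small}, we get $\|\mathbf I^n-\mathbf J^n\|_X\le C\varepsilon\jap n^{-\gamma-1/3}$.

The mass of $\bU^n-\ubar$ equals $\theta$ for all $n$, so $\mass(\bE^n)=0$ by \eqref{conservation}. Taking the mass of \eqref{residual} gives $\theta_{n+1}-\theta_n=-\mass(\mathbf I^n-\mathbf J^n)$. By \eqref{profiles}, the first term in \eqref{residual} is therefore also bounded by $C\varepsilon\jap n^{-\gamma-1/3}$ in $X$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

The near field $\by^n:=\bu^n-\bU^n$ satisfies
\[
\by^0=0,\qquad\by^{n+1}=\Phi(\bu^n)-\Phi(\bU^n)-\bE^n .
\]
Take $\varepsilon$ so small that $C_2\,\varepsilon/(1-\mu)\le R/2$. We claim that $\by^n\in X^0$ and
\begin{equation}\label{near}
\|\by^n\|_*\le C_2\,\varepsilon\sum_{m=0}^{n-1}\mu^{n-1-m}\jap m^{-\gamma-1/3}.
\end{equation}
This is clear for $n=0$. If it holds at time $n$, then $\|\by^n\|_{\ell^\infty}\le\|\by^n\|_*\le R/2$, so Lemma \ref{lem-contraction} applies to $\bu^n$ and $\bU^n$. Together with Lemma \ref{lem-residual}, it gives $\by^{n+1}\in X^0$ and $\|\by^{n+1}\|_*\le\mu\|\by^n\|_*+C_2\,\varepsilon\jap n^{-\gamma-1/3}$, which is the claim at time $n+1$.

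It remains to estimate the three terms in
\[
\bu^n-\bv^\theta=\bw^n+\by^n+(\bv^{\theta_n}-\bv^\theta).
\]
Since $\gamma-\beta=\sigma+\frac18\ge0$, we have $1+|j|^\beta\le2\jap n^{-\sigma-1/8}\omega_n(j)$. Thus \eqref{far-est} gives
\[
\|\bw^n\|_{\ell^1_\beta}\le C\varepsilon\jap n^{-\sigma},\qquad\|\bw^n\|_{\ell^\infty_\beta}\le C\varepsilon\jap n^{-\sigma-11/24}.
\]
Splitting the sum in \eqref{near} at $n/2$, and using \eqref{profiles} and \eqref{small}, we get
\[
\|\by^n\|_X\le C\varepsilon\jap n^{-\gamma-1/3}\le C\varepsilon\jap n^{-\sigma-11/24},\qquad
\|\bv^{\theta_n}-\bv^\theta\|_X\le C\varepsilon\jap n^{-\gamma}.
\]
The space $X$ embeds in $\ell^1_\beta$ and in $\ell^\infty_\beta$, and $\gamma\ge\sigma$. Adding the three contributions proves \eqref{main1}. Leaving out the third one and recalling \eqref{small} proves \eqref{main2}. \qed

\section{Optimality. Proof of Proposition \ref{prop-sharp}}

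By \eqref{profiles}, the sequence $\bv^\theta-\ubar$ has mass $\theta$ and is bounded by $C|\theta|\rme^{-\eta|j|}$. There is thus an integer $J$, independent of $\theta$, such that $\sum_{|j|\le J}|v^\theta_j-\overline u_j|\ge|\theta|/2$. Given $n$ and $\varepsilon$, take
\[
N:=n+J+1,\qquad\theta:=\frac\varepsilon{1+N^\gamma},\qquad\bh:=\theta\,\bdelta_N .
\]
Then $\|\bh\|_{\ell^1_\gamma}=\varepsilon$ and $\mass(\bh)=\theta$. A perturbation spreads by at most one cell per time step, so $u^n_j=\overline u_j$ for $j\le J$. Therefore
\[
\|\bu^n-\bv^\theta\|_{\ell^\infty}\ge\max_{|j|\le J}|\overline u_j-v_j^\theta|\ge\frac\theta{2(2J+1)}\ge c\,\varepsilon\jap n^{-\gamma},
\]
as claimed. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\chapter{The free Green's function. Proof of Lemma \ref{lem-free}}
\label{appA}

We use van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein} in the following form. If $\phi$ is real and smooth on $[a,b]$ with $|\phi'''|\ge\Lambda>0$, and if $\psi\in\mathscr C^1([a,b];\C)$, then
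\begin{equation}\label{vdc}
\Big|\int_a^b\rme^{\mbi\phi(\xi)}\psi(\xi)\,\md\xi\Big|\le C\Lambda^{-1/3}\big(\|\psi\|_{L^\infty}+\|\psi'\|_{L^1}\big),
\end{equation}
where $C$ is an absolute constant.

The case $n=0$ of the lemma is trivial, so let $n\ge1$. Write $\alpha:=\alpha_r$ and $c_3:=\alpha(1-\alpha^2)/6\ne0$. Define the entire function $g$ by
\[
P_\alpha(\xi)=\rme^{-\mbi\alpha\xi+\mbi c_3\xi^3}g(\xi).
\]
Taylor expansion gives $g(\xi)=1+O(\xi^4)$. Together with \eqref{symbol}, this shows that $|g(\xi)|\le\rme^{-c\xi^4}$ and $|g'(\xi)|\le C|\xi|^3$ on $[-\pi,\pi]$. By Fourier inversion,
\begin{equation}\label{fourier}
(D^s\bG^n)_j=\frac1{2\pi}\int_{-\pi}^\pi\rme^{\mbi(j-\alpha n)\xi+\mbi c_3n\xi^3}\,\psi(\xi)\,\md\xi,\qquad
\psi(\xi):=(1-\rme^{-\mbi\xi})^s\,g(\xi)^n,
\end{equation}
and on $[-\pi,\pi]$ we have
\begin{equation}\label{amplitude}
|\psi(\xi)|\le|\xi|^s\rme^{-cn\xi^4},\qquad|\psi'(\xi)|\le C\big(s+n|\xi|^{3+s}\big)\rme^{-cn\xi^4}.
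\end{equation}
We use repeatedly that $\int_\R|\xi|^p\rme^{-cn\xi^4}\md\xi=C\,n^{-(p+1)/4}$, and we write $\bK:=D^s\bG^n$.

\paragraph{The $\ell^2$ estimate.}
Parseval's identity and \eqref{amplitude} give $\|\bK\|_{\ell^2}\le C\|\psi\|_{L^2}\le Cn^{-1/8-s/4}$.

\paragraph{The $\ell^\infty$ estimate.}
The third derivative of the phase in \eqref{fourier} is $6c_3n$, and \eqref{amplitude} gives $\|\psi\|_{L^\infty}+\|\psi'\|_{L^1}\le Cn^{-s/4}$. By \eqref{vdc}, $\|\bK\|_{\ell^\infty}\le Cn^{-1/3-s/4}$.

\paragraph{The $\ell^1$ estimate.}
The Fourier transform of $((j-\alpha n)K_j)_{j\in\Z}$ is $\mbi\,\rme^{-\mbi\alpha n\xi}\,\partial_\xi\big(\rme^{\mbi c_3n\xi^3}\psi\big)$. On $[-\pi,\pi]$, its modulus is at most $C(s+n|\xi|^{2+s})\rme^{-cn\xi^4}$. Parseval's identity gives $\|(j-\alpha n)\bK\|_{\ell^2}\le Cn^{3/8-s/4}$. By the Cauchy--Schwarz inequality,
\[
\|\bK\|_{\ell^1}^2\le\Big(\sum_{j\in\Z}\frac1{n+(j-\alpha n)^2}\Big)\Big(n\|\bK\|_{\ell^2}^2+\|(j-\alpha n)\bK\|_{\ell^2}^2\Big)\le Cn^{-1/2}\,n^{3/4-s/2}.
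\]
Hence $\|\bK\|_{\ell^1}\le Cn^{1/8-s/4}$.

\paragraph{The tail sums.}
For $s=1$ we have $(TD\bG^n)_j=-G^n_{j-1}$, which is bounded by $Cn^{-1/3}\le Cn^{-1/4}$. For $s=0$, fix $j$ and an integer $j'>\max(j,n)$, and set $x:=j-\alpha n$, $x':=j'-\alpha n$. Since $\bG^n$ is supported in $[-n,n]$, summing \eqref{fourier} from $j$ to $j'-1$ gives
\[
(T\bG^n)_j=\frac1{2\pi}\int_{-\pi}^\pi\frac{\rme^{\mbi x'\xi}-\rme^{\mbi x\xi}}{\rme^{\mbi\xi}-1}\,\rme^{\mbi c_3n\xi^3}g(\xi)^n\,\md\xi .
\]
We must bound this independently of $x$, $x'$ and $n$. The function $(\rme^{\mbi\xi}-1)^{-1}-(\mbi\xi)^{-1}$ is bounded on $[-\pi,\pi]$, so we may replace the denominator by $\mbi\xi$.

On each of the two intervals where $n^{-1/3}\le|\xi|\le\pi$, the amplitude $g^n/\xi$ and the $L^1$ norm of its derivative are at most $Cn^{1/3}$, by \eqref{amplitude}. Applying \eqref{vdc} separately to the terms in $x$ and $x'$ shows that these intervals contribute at most $C$.

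For $|\xi|\le n^{-1/3}$ we use $|\rme^{\mbi c_3n\xi^3}g(\xi)^n-1|\le Cn|\xi|^3$. Replacing this factor by $1$ changes the integral by at most $C\int_{|\xi|\le n^{-1/3}}n\xi^2\,\md\xi\le C$. By parity, what is left is
\[
\frac1{2\pi}\int_{-n^{-1/3}}^{n^{-1/3}}\frac{\sin(x'\xi)-\sin(x\xi)}\xi\,\md\xi ,
\]
which is bounded because $\sup_{y>0}\big|\int_0^y t^{-1}\sin t\,\md t\big|$ is finite. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
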